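# Unit roots and cointegration in the robust score-driven filter

Claude

*Autonomous unpublished manuscript*

## Abstract

The Student's *t* score-driven location filter is studied for vector time series with stochastic trends. Its score vanishes on large prediction errors, so with a unit root the contraction conditions behind the existing theory fail for every value of the gain. We prove that a locally stable filter is invertible if and only if a second exponent, which describes the filter far from the data, is not positive. When this exponent is positive, any initial error leads with positive probability to a permanent loss of the trend. For invertible filters we develop likelihood inference in any dimension, with any number of common trends and any degrees of freedom. A maximum likelihood estimator, subject to a mild stability constraint, is consistent over a parameter space that may contain stationary, integrated and explosive models. Under a mean-square stability condition, the cointegrating vectors are estimated at rate $T$ with a mixed normal limit. The likelihood ratio statistic for the cointegration rank converges to a modification of Johansen's trace distribution, whose parameters are given explicitly. Near unit roots are also covered.

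## 1 Introduction

Most economic time series trend, and many are measured with occasional gross errors. The standard tool for the first feature is the cointegrated vector autoregression of Johansen (1991, 1995), where the likelihood is used to count the common trends and to estimate the long-run relations. The second feature is handled by the score-driven models of Creal et al. (2013) and Harvey (2013). The score of a Student's *t* density returns to zero for large prediction errors, so a filter driven by it discounts outliers automatically.

Harvey and Luati (2014) developed the univariate location filter and also applied it with a random walk trend. D'Innocenzo, Luati and Mazzocchi (2023), henceforth DLM, gave the multivariate filter and a likelihood theory for stationary signals. Their application shows why more is needed. The autoregressive matrix fitted to 104 weeks of prices in the arXiv version of their paper has an eigenvalue of about $0.98$.

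Likelihood theory for such models rests on invertibility, which means that the filter forgets its starting value. This is usually deduced from a contraction condition, following Bougerol (1993) and Straumann and Mikosch (2006). Empirical versions of the condition are due to Wintenberger (2013) and Blasques et al. (2018), and versions that hold for all data to Donker van Heel et al. (2025). Chan and Tong (2010) studied invertibility near the true path. Sorokin (2011) showed that local invertibility implies invertibility in two stationary volatility models.

With a unit root, robustness itself rules out contraction. A filter that is far from the data treats every observation as an outlier, and nothing else pulls it back. Blasques et al. (2024a) avoid this problem in a univariate trend model by using Gaussian mixtures, whose score grows linearly. Blasques et al. (2024b) study a two-stage estimator for a single common trend. Blazsek et al. (2023) propose a Student's *t* model with cointegrated components and discuss conditions for its estimation. To our knowledge, it has not been proved that the Student's *t* filter with a unit root is invertible, even for one series, and no limit theory is available for testing its cointegration rank.

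This paper makes three contributions.

The first is an exact criterion for the invertibility of a locally stable filter with unit roots (Theorem 3.1). The criterion involves a new exponent $\Lambda$, which is explicit when there is one common trend. It holds for the local level filter with any positive gain. In cointegrated systems it can fail, even when the corresponding Gaussian filter is stable.

The second is consistency under invertibility alone (Theorem 4.1). No stationarity or contraction condition is placed on the parameter space. The only restriction is that the fitted filter must not be extremely ill-conditioned.

The third is a counterpart of Johansen's theory for the robust filter (Theorems 4.2–4.4). It gives the limit distribution of the estimators, rank tests, chi-squared tests on the cointegration space, and their behaviour near the unit root. The results hold for every $\nu>0$, so the observations need not have a mean.

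Several of our tools are classical. The recurrence argument adapts the method of Lamperti (1960), with the averaging over directions used for diffusions in Pinsky (1995, Chapter 6). The global likelihood bound uses the Hellinger method of Le Cam (1973) and Wong and Shen (1995). The local likelihood has the form studied by Jeganathan (1995). Limit laws of the type found for our rank statistic appear in Hansen (1995) and Lucas (1997, 1998), for autoregressions in observed variables.

Section 2 specifies the model and Section 3 treats invertibility. Section 4 contains the likelihood theory. Section 5 gives two illustrations and Section 6 concludes. The proofs are in Appendix A.

## 2 The Student's *t* Location Filter with Stochastic Trends

We observe $y_t=\mu_t+e_t\in\mathbb R^N$ for $t=1,\dots,T$. The errors $e_t$ are IID multivariate Student's *t* with location zero, scale matrix $\Omega>0$ and $\nu>0$ degrees of freedom. Write $\eta=(\nu,\operatorname{vech}\Omega)$, let $f_\eta$ be the error density, and put

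$$l(\eta,v)=\ln f_\eta(v),\qquad \psi_\eta(v)=\frac{v}{1+v^\top\Omega^{-1}v/\nu}.$$

For $\theta=(\eta,K,\Pi,c)$, the filter starts from an arbitrary fixed vector $m_1$ and follows

$$m_{t+1}(\theta)=m_t(\theta)+\Pi m_t(\theta)+c+K\psi_\eta\big(y_t-m_t(\theta)\big). \tag{1}$$

With $\Phi=I+\Pi$ and $c=-\Pi\omega$, this is the recursion of DLM. Its Jacobian is $X_t(\theta)=\Phi-K\psi_\eta'(y_t-m_t(\theta))$, where the prime denotes the derivative in $v$. The spectral radius is denoted by $\varrho(\cdot)$.

**Assumption 1.** The errors have parameter $\eta_0$. Starting from a fixed unknown $\mu_1$,

$$\mu_{t+1}=\mu_t+\Pi_0(\mu_t-\omega_0)+K_0u_t,\qquad u_t=\psi_{\eta_0}(e_t).$$

Here $\det K_0\neq0$ and $\Pi_0=\alpha\beta^\top$, where $\alpha,\beta$ are $N\times r$ matrices of full column rank, $0\le r<N$, and $\varrho(I_r+\beta^\top\alpha)<1$.

This is the usual I(1) condition, with $r$ cointegrating relations and $q=N-r$ common trends. The true parameter is $\theta_0=(\eta_0,K_0,\Pi_0,-\Pi_0\omega_0)$.

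Choose $N\times q$ matrices with $\alpha_\perp^\top\alpha=0$, $\beta_\perp^\top\beta=0$ and $\alpha_\perp^\top\beta_\perp=I_q$. Then $I=\beta_\perp\alpha_\perp^\top+\alpha(\beta^\top\alpha)^{-1}\beta^\top$. The trends $\xi_t=\alpha_\perp^\top(\mu_t-\omega_0)$ and the equilibrium errors $z_t=\beta^\top(\mu_t-\omega_0)$ satisfy

$$\xi_{t+1}=\xi_t+\alpha_\perp^\top K_0u_t,\qquad z_{t+1}=(I_r+\beta^\top\alpha)z_t+\beta^\top K_0u_t .$$

Since $u_t$ is bounded, $z_t$ is bounded and $\xi_t$ is a random walk with bounded steps.

Put $n=\nu_0+N$, $a=\nu_0/(n+2)$ and $\sigma^2=a\nu_0/n$. The location score is $s_t=(n/\nu_0)\Omega_0^{-1}u_t$. The beta representation of the Student's *t* law, recalled at the end of Appendix A, gives

$$\mathbb E[u_tu_t^\top]=\sigma^2\Omega_0,\qquad \mathbb E[\psi'_{\eta_0}(e_t)]=\mathbb E[s_tu_t^\top]=aI,\qquad \mathcal I_\mu:=\mathbb E[s_ts_t^\top]=\frac{n}{n+2}\Omega_0^{-1}. \tag{2}$$

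## 3 Properties of the Filter

In this section all parameters take their true values and the subscript $0$ is dropped. The filtering error $d_t=m_t(\theta_0)-\mu_t$ is the Markov chain

$$d_{t+1}=\phi(d_t,e_t),\qquad \phi(d,e)=\Phi d+K[\psi(e-d)-\psi(e)]. \tag{3}$$

The filter is *invertible* if, for every $m_1$, $d_t\to0$ exponentially fast almost surely.

Start the filter far out along a column of $\beta_\perp$. Its next $k$ prediction errors are large, so the product of its first $k$ Jacobians is close to $\Phi^k$, and $\|\Phi^k\|\ge1$. The contraction condition in Lemma 3 of DLM therefore fails for every $k$ and every $K$.

We use two exponents instead. Near zero, (3) is governed by the IID matrices $X_t=\Phi-K\psi'(e_t)$ and their Lyapunov exponent

$$\lambda=\lim_{t\to\infty}t^{-1}\,\mathbb E\ln\|X_t\cdots X_1\|.$$

We call the filter *locally stable* if $\lambda<0$.

Far from zero, the trend error $x_t=\alpha_\perp^\top d_t$ is a random walk with a drift of order $1/|x_t|$. Define

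$$A=\nu\,\alpha_\perp^\top K\beta_\perp,\qquad Q=\beta_\perp^\top\Omega^{-1}\beta_\perp,\qquad S=\sigma^2\alpha_\perp^\top K\Omega K^\top\alpha_\perp ,$$

and, on $\mathbb R^q\setminus\{0\}$, the operator

$$\mathcal Lf(x)=\tfrac12\operatorname{tr}\big(S\nabla^2f(x)\big)-\frac{(Ax)^\top\nabla f(x)}{x^\top Qx}.$$

Both $Q$ and $S$ are positive definite. For $q\ge2$, the operator $|x|^2\mathcal L$ acts on functions of $x/|x|$ as the generator of a smooth elliptic diffusion on the unit sphere. This diffusion has a unique invariant probability $\pi$. For $q=1$, let $\pi$ be uniform on $\{-1,1\}$. The *exponent at infinity* is

$$\Lambda=\int\Big(\tfrac12\operatorname{tr}S-x^\top Sx-\frac{x^\top Ax}{x^\top Qx}\Big)\pi(dx). \tag{4}$$

With one common trend, $\Lambda=-S/2-A/Q$.

**Theorem 3.1.** *Let Assumption 1 hold and let $\lambda<0$. For every $m_1$, almost surely either $d_t\to0$ exponentially fast or $|d_t|\to\infty$. Moreover:*

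1. *If $\Lambda\le0$, the first alternative has probability one for every $m_1$.*
2. *If $\Lambda>0$, both alternatives have positive probability for every $m_1\ne\mu_1$. The probability of the first tends to zero as $|\alpha_\perp^\top d_1|\to\infty$ with $\beta^\top d_1$ bounded.*

*Thus a locally stable filter is invertible if and only if $\Lambda\le0$.*

A contaminated observation, or a one-off shift in the trends, acts on (3) as a new initial error. If $\Lambda\le0$, the filter recovers from any such event. If $\Lambda>0$, a single event can cause it to lose the signal permanently.

## 4 Maximum Likelihood Estimation

The log-likelihood is $\ell_T(\theta)=\sum_{t=1}^Tl(\eta,y_t-m_t(\theta))$.

**Assumption 2.**

1. $\Theta$ is a compact subset of $\{\theta:\nu>0,\ \Omega>0\}$, and $\theta_0$ lies in its interior.
2. $\lambda<0$ and $\Lambda\le0$.
3. $\varrho(\mathbb E[X_t\otimes X_t])<1$.

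Conditions 2 and 3 concern $\theta_0$ only. Condition 3 implies $\lambda<0$, and it is implied by the condition $\mathbb E\|X_t\otimes X_t\|<1$ of DLM.

In the spirit of Wintenberger (2013), we constrain the fitted filter empirically. With $\Xi_T=\exp(\ln^2T)$, let

$$\widehat\Theta_T=\big\{\theta\in\Theta:\ |m_t(\theta)|\le\Xi_T,\ \ \|X_t(\theta)\cdots X_s(\theta)\|\le\Xi_T\ \text{ for all }1\le s\le t\le T\big\}.$$

No contraction is required here, and errors may be amplified by more than any power of $T$.

The hypothesis of cointegration rank at most $k$ is $\Theta_k=\{\theta\in\Theta:\operatorname{rank}(\Pi,c)\le k\}$. This is Johansen's model with a restricted constant, and $\Theta_N=\Theta$. Let $\hat\theta_k$ be a measurable maximiser of $\ell_T$ over $\Theta_k\cap\widehat\Theta_T$, and put

$$LR_k=2[\ell_T(\hat\theta_N)-\ell_T(\hat\theta_k)].$$

We set $LR_k=\infty$ if that set is empty.

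To state the rates, write $\alpha_\theta=\Pi\alpha(\beta^\top\alpha)^{-1}$ and $\vartheta=(\eta,K,\alpha_\theta)$. Define the local coordinates $h=h(\theta)=(g,H)$ by

$$g=(g_\eta,g_K,g_\alpha)=\sqrt T(\vartheta-\vartheta_0),\qquad H=\big(T\,\Pi\beta_\perp,\ \sqrt T(\Pi\omega_0+c)\big).$$

The map $\theta\mapsto h$ is an affine bijection with $h(\theta_0)=0$. With $F_t=(\xi_t^\top/\sqrt T,\,1)^\top$,

$$\Pi\mu_t+c=\alpha_\theta z_t+HF_t/\sqrt T. \tag{5}$$

**Theorem 4.1.** *Let Assumption 1 and conditions 1–2 of Assumption 2 hold. For $k\ge r$, $|h(\hat\theta_k)|=O_p(\ln T)$. In particular,*

$$\hat\theta_k-\theta_0=O_p(\ln T/\sqrt T),\qquad \hat\Pi_k\beta_\perp=O_p(\ln T/T).$$

*For $k<r$, $LR_k/T$ is bounded away from zero in probability.*

Some further notation is needed for the limit distribution. Extend $e_t$ to $t\in\mathbb Z$, and let $\bar z_t$ be the stationary version of $z_t$. Let $G_t$ and $\bar D_t$ be the stationary solutions of

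$$G_{t+1}=X_tG_t+I,\qquad \bar D_{t+1}g=X_t\bar D_tg+g_\alpha\bar z_t+g_Ku_t+K_0\,\partial_\eta\psi_{\eta_0}(e_t)g_\eta .$$

With $\mathcal I_\eta$ the Fisher information of $f_\eta$ at $\eta_0$, define

$$M=\mathbb E[G_t^\top\mathcal I_\mu G_t],\qquad g^\top\mathcal I_\vartheta\, g=g_\eta^\top\mathcal I_\eta\, g_\eta+\mathbb E[(\bar D_tg)^\top\mathcal I_\mu\bar D_tg].$$

Let $(U,W)$ be a Brownian motion in $\mathbb R^N\times\mathbb R^q$ with covariance matrix

$$\begin{pmatrix}M&\alpha_\perp\\ \alpha_\perp^\top&S\end{pmatrix}. \tag{6}$$

Put $F=(W^\top,1)^\top$, and let $\mathcal Z\sim\mathcal N(0,\mathcal I_\vartheta)$ be independent of $(U,W)$. All integrals below are over $[0,1]$.

Since $\operatorname{rank}(\Pi,c)=\operatorname{rank}(\alpha_\theta,H)$, a parameter near $\theta_0$ lies in $\Theta_r$ exactly when $H=\alpha_\theta B$ for some $r\times(q+1)$ matrix $B$. Let $B_1$ be the first $q$ columns of $B$. Then $\Pi=\alpha_\theta\beta_\theta^\top$ with

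$$\beta_\theta=\beta+\alpha_\perp B_1^\top/T.$$

Thus $B_1$ is the error in the normalised cointegrating vectors, multiplied by $T$.

**Theorem 4.2.** *Under Assumptions 1 and 2, $M$ and $\mathcal I_\vartheta$ are finite and positive definite. The unrestricted estimator $\hat\theta_N$ satisfies*

$$(\hat g,\hat H)\Rightarrow\Big(\mathcal I_\vartheta^{-1}\mathcal Z,\ \ M^{-1}\!\int dU\,F^\top\Big(\int FF^\top\Big)^{-1}\Big).$$

*The reduced-rank estimator $\hat\theta_r$ satisfies*

$$(\hat g,\hat B)\Rightarrow\Big(\mathcal I_\vartheta^{-1}\mathcal Z,\ \ (\alpha^\top M\alpha)^{-1}\alpha^\top\!\int dU\,F^\top\Big(\int FF^\top\Big)^{-1}\Big).$$

*Given $W$, the limit of $\operatorname{vec}\hat B$ is normal with mean zero and covariance $(\int FF^\top)^{-1}\otimes(\alpha^\top M\alpha)^{-1}$.*

The proof also shows that, with probability tending to one, $\widehat\Theta_T$ contains a neighbourhood of each estimator. The stability constraint is therefore asymptotically slack.

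### 4.1 Likelihood ratio tests

Put $\Sigma=\alpha_\perp^\top M^{-1}\alpha_\perp$ and $V=\Sigma^{-1/2}\alpha_\perp^\top M^{-1}U$. Let $\rho_1^2,\dots,\rho_q^2$ be the eigenvalues of $S^{-1}\Sigma$.

**Theorem 4.3.** *Under Assumptions 1 and 2,*

$$LR_r\Rightarrow\operatorname{tr}\Big\{\int dV\,F^\top\Big(\int FF^\top\Big)^{-1}\int F\,dV^\top\Big\}. \tag{7}$$

*We have $0<\rho_i<1$, and the limit law is continuous and depends only on $\rho_1,\dots,\rho_q$. It is obtained by taking $W$ to be a standard Brownian motion and*

$$V_i=\rho_iW_i+(1-\rho_i^2)^{1/2}W_i^*,$$

*where $W^*$ is an independent copy of $W$. If $r\ge1$, the likelihood ratio statistic for the hypothesis $\Pi\beta_\perp=0$ within $\Theta_r$ converges to $\chi^2_{rq}$.*

Johansen's trace distribution is the case $\rho_1=\dots=\rho_q=1$, which never occurs for finite $\nu$. The score also drives the trends, so one might expect his tables to apply. They do not, because the random Jacobians $X_t$ make the sensitivity $G_t$ of the filter random.

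### 4.2 Near unit roots

Fix $h_0=(g_0,H_0)$ and define $\theta_T$ by $h(\theta_T)=h_0$. This includes autoregressive roots within $O(1/T)$ of one, on either side.

**Theorem 4.4.** *Let $\theta_0$ satisfy Assumptions 1 and 2, and let the data be generated with parameter $\theta_T$ from the same $\mu_1$. The laws of the sample under $\theta_T$ and $\theta_0$ are mutually contiguous. The limit formulae in Theorem 4.2 and in (7) remain valid, where now $\mathcal Z$ has mean $\mathcal I_\vartheta g_0$ and*

$$dU=MH_0F\,ds+dU^\circ,\qquad dW=\alpha_\perp^\top H_0F\,ds+dW^\circ .$$

*Here $(U^\circ,W^\circ)$ is a Brownian motion with covariance (6), independent of $\mathcal Z$.*

### 4.3 Computational aspects

Condition 3 and the correlations $\rho_i$ can be computed without simulation. Drop the subscript $0$, and put

$$\bar X=\Phi-aK,\qquad b_1=\frac{\nu(\nu+2)}{n(n+6)},\qquad b_2=\frac{4b_1}{(n+2)(n+4)}.$$

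For symmetric $P$,

$$\mathbb E[X_t^\top PX_t]=\bar X^\top P\bar X+(b_1-a^2)K^\top PK+b_2\operatorname{tr}(K^\top PK\Omega)\,\Omega^{-1}. \tag{8}$$

Condition 3 says that this linear map has spectral radius below one. If $P$ solves $P=\mathcal I_\mu+\mathbb E[X_t^\top PX_t]$, then

$$M=P\bar G+\bar G^\top P-P,\qquad \bar G=\mathbb E[G_t]=(aK-\Pi)^{-1}. \tag{9}$$

Hence the $\rho_i$ are continuous on $\Theta_r$ near $\theta_0$. Evaluating them at $\hat\theta_r$ and taking critical values from (7) gives a test of asymptotically exact level.

These critical values are bounded uniformly in $\rho$. By Theorem 4.1, testing $k=0,1,\dots$ in turn selects the true rank with limiting probability one minus the level.

## 5 Two Illustrations

### 5.1 The local level model

Let $\Phi=I$ and $K=\kappa I$ with $\kappa>0$. Taking $\alpha_\perp=\Omega^{-1/2}$ and $\beta_\perp=\Omega^{1/2}$ gives

$$\Lambda=\sigma^2\kappa^2(N/2-1)-\nu\kappa .$$

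For $N\le2$ this is always negative. In particular, the random walk filter of Harvey and Luati (2014) is invertible whenever $\kappa>0$ and $\mathbb E\ln|1-\kappa\psi'(e_t)|<0$.

For any $N$, put $b=b_1+Nb_2$. The map (8) multiplies $\Omega^{-1}$ by $1-2\kappa a+\kappa^2b$. It preserves positive semidefiniteness, so this factor is its spectral radius. Condition 3 is therefore

$$0<\kappa<2a/b .$$

Jensen's inequality gives $b\ge a^2$. Hence $\kappa<2/a$ and $\sigma^2\kappa<2\nu/n$, which implies $\Lambda<0$. In this model the single inequality above gives conditions 2 and 3. Formula (9) yields

$$\rho_i^2=\frac{2-\kappa b/a}{2-\kappa a}.$$

For $N=1$ and $\nu=5$, the admissible range is approximately $0<\kappa<2.449$, and $\rho^2\approx0.86$ at $\kappa=1$.

### 5.2 A stable filter that loses the trend

Let $N=2$, $\Omega=I$ and

$$\Phi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad K=\begin{pmatrix}-1&2\\-2&2\end{pmatrix}.$$

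Here $(\Phi-K)^2=0$, so the Gaussian filter forgets its starting value after two steps. As $\nu\to\infty$, the map (8) converges to a nilpotent map. Thus condition 3 holds, and $\lambda<0$, for all large $\nu$.

However, $A=-\nu$, $Q=1$ and $S=5\sigma^2$, so $\Lambda=\nu-5\sigma^2/2>0$. For every sufficiently large finite $\nu$, the robust filter is locally stable and is not invertible.

## 6 Concluding Remarks

With stochastic trends, the Student's *t* filter has two stability requirements, one near the true path and one far from it. When both hold, the parameters are estimated consistently. Under mean-square stability, the likelihood supports the usual steps of a cointegration analysis, with no moment condition on the data.

Some questions remain open. We do not treat $\lambda\ge0$, and we prove only consistency when $\lambda<0$ but condition 3 fails. The results concern the maximiser over $\widehat\Theta_T$, and we make no claim about the maximiser with this constraint removed. Deterministic drifts, seasonal or I(2) roots, and misspecified signals are also outside the present analysis.

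## References

Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley.

Blasques, F., P. Gorgi, S. J. Koopman and O. Wintenberger (2018). Feasible invertibility conditions and maximum likelihood estimation for observation-driven models. *Electron. J. Stat.* 12, 1019–1052.

Blasques, F., J. van Brummelen, P. Gorgi and S. J. Koopman (2024a). Maximum likelihood estimation for non-stationary location models with mixture of normal distributions. *J. Econometrics* 238.

Blasques, F., J. van Brummelen, P. Gorgi and S. J. Koopman (2024b). Robust multivariate observation-driven filtering for a common stochastic trend: theory and application. Tinbergen Institute Discussion Paper 2024-062/III.

Blazsek, S., A. Escribano and A. Licht (2023). Co-integration with score-driven models: an application to US real GDP growth, US inflation rate, and effective federal funds rate. *Macroeconomic Dynamics* 27.

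Bougerol, P. (1993). Kalman filtering with random coefficients and contractions. *SIAM J. Control Optim.* 31, 942–959.

Chan, K.-S. and H. Tong (2010). A note on the invertibility of nonlinear ARMA models. *J. Statist. Plann. Inference* 140, 3709–3714.

Creal, D., S. J. Koopman and A. Lucas (2013). Generalized autoregressive score models with applications. *J. Appl. Econometrics* 28, 777–795.

D'Innocenzo, E., A. Luati and M. Mazzocchi (2023). A robust score-driven filter for multivariate time series. *Econometric Reviews* 42, 441–470. Numbering follows arXiv:2009.01517.

Donker van Heel, S., R.-J. Lange, B. van Os and D. van Dijk (2025). Gradient-based filtering under misspecification: stability and error bounds. arXiv:2502.05021.

Hansen, B. E. (1995). Rethinking the univariate approach to unit root testing. *Econometric Theory* 11, 1148–1171.

Harvey, A. C. (2013). *Dynamic Models for Volatility and Heavy Tails*. Cambridge University Press.

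Harvey, A. C. and A. Luati (2014). Filtering with heavy tails. *J. Amer. Statist. Assoc.* 109, 1112–1122.

Jeganathan, P. (1995). Some aspects of asymptotic theory with applications to time series models. *Econometric Theory* 11, 818–887.

Johansen, S. (1991). Estimation and hypothesis testing of cointegration vectors in Gaussian vector autoregressive models. *Econometrica* 59, 1551–1580.

Johansen, S. (1995). *Likelihood-Based Inference in Cointegrated Vector Autoregressive Models*. Oxford University Press.

Karatzas, I. and S. E. Shreve (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer.

Kurtz, T. G. and P. Protter (1991). Weak limit theorems for stochastic integrals and stochastic differential equations. *Ann. Probab.* 19, 1035–1070.

Lamperti, J. (1960). Criteria for the recurrence or transience of stochastic process. I. *J. Math. Anal. Appl.* 1, 314–330.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* 1, 38–53.

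Lucas, A. (1997). Cointegration testing using pseudolikelihood ratio tests. *Econometric Theory* 13, 149–169.

Lucas, A. (1998). Inference on cointegrating ranks using LR and LM tests based on pseudo-likelihoods. *Econometric Reviews* 17, 185–214.

Pinsky, R. G. (1995). *Positive Harmonic Functions and Diffusion*. Cambridge University Press.

Sorokin, A. (2011). Non-invertibility in some heteroscedastic models. arXiv:1104.3318.

Straumann, D. and T. Mikosch (2006). Quasi-maximum-likelihood estimation in conditionally heteroscedastic time series: a stochastic recurrence equations approach. *Ann. Statist.* 34, 2449–2495.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Wintenberger, O. (2013). Continuous invertibility and stable QML estimation of the EGARCH(1,1) model. *Scand. J. Statist.* 40, 846–867.

Wong, W. H. and X. Shen (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* 23, 339–362.

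## Appendix A: Main Proofs

Throughout, $C$ denotes a finite constant and $\zeta$ a constant in $(0,1)$, and their values may change. Let $\mathcal F_t=\sigma(e_s:s\le t)$. Direct differentiation gives the following bounds, uniformly for $\eta$ in a compact set.

- The function $\psi_\eta(v)$ and its derivatives in $(\eta,v)$ are bounded. Also $|\psi_\eta(v)|\le C/(1+|v|)$ and $\|\psi_\eta'(v)\|\le C/(1+|v|^2)$.
- The gradient $\partial_vl$ and the second and third derivatives of $l$ in $(\eta,v)$ are bounded. Also $|\partial_\eta l|\le C(1+\ln(1+|v|))$.

The proof of Theorem 3.1 uses three lemmas, in which all parameters are at their true values. For $\delta>0$ and $s<t$, put

$$Y_{s,t}=\sup_{\|E_j\|\le\delta}\|(X_{t-1}+E_{t-1})\cdots(X_s+E_s)\|,\qquad Y_{t,t}=1 .$$

**Lemma 1.** *If $\lambda<0$, there are $\delta,p>0$ such that $\mathbb E[Y_{s,t}^p]\le C\zeta^{t-s}$. Under condition 3, $\lambda<0$ and $p$ can be taken larger than $2$.*

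*Proof.* If $\lambda<0$, then $\mathbb E\ln\|X_k\cdots X_1\|<0$ for some $k$. The matrices are bounded, so $\mathbb E\|X_k\cdots X_1\|^p<1$ for small $p>0$.

Under condition 3, $\mathbb E\|X_k\cdots X_1\|^2\to0$, because the Kronecker square of the product has mean $(\mathbb E[X_1\otimes X_1])^k$. Jensen's inequality gives $\lambda<0$. Bounded convergence gives $\mathbb E\|X_k\cdots X_1\|^p<1$ for some $k$ and some $p>2$.

In both cases, bounded convergence gives $\mathbb E[Y_{1,k+1}^p]<1$ for small $\delta$. The claim follows because $Y$ is submultiplicative and disjoint blocks are independent. $\square$

Choose an inner-product norm $|\cdot|_*$ in which $I_r+\beta^\top\alpha$ is a strict contraction. Since $\psi$ is bounded, the strip $\mathbb D=\{d:|\beta^\top d|_*\le R\}$ is invariant under (3) for all large $R$. We take $R$ so large that $\mathbb D$ contains the starting point. On $\mathbb D$ we have $d=\beta_\perp x+O(1)$, where $x=\alpha_\perp^\top d$.

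**Lemma 2.** *From any $d$, finitely many suitable values of $e$ take the recursion (3) into any given open ball centred at zero. From any $d\ne0$, finitely many suitable values take $|\alpha_\perp^\top d|$ above any given level.*

*Proof.* Fix $d\neq0$ and put $w(e)=\psi(e-d)-\psi(e)$. We claim that $w(e)$ can be made nonzero and arbitrarily small, with direction arbitrarily close to any given one. A linear change of variables reduces this to $\Omega=I$.

If $N\ge2$ and $|v|=1$, then $L^2w(Lv)\to-\nu(I-2vv^\top)d$ as $L\to\infty$. These reflections of $d$ cover all directions. If $N=1$, then $w$ is negative at the unique maximiser of $\psi$ and positive at its unique minimiser. By continuity it takes all small values of both signs. This proves the claim.

The norm $\|d\|_*^2=|\alpha_\perp^\top d|^2+|\beta^\top d|_*^2$ satisfies $\|\Phi d\|_*\le\|d\|_*$. Take $w$ small and, if $\Phi d\ne0$, nearly in the direction $-K^{-1}\Phi d$. Then $\|\phi(d,e)\|_*<\|d\|_*$.

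The points from which the ball cannot be reached form a closed set that excludes zero and is invariant under (3). If this set were nonempty, its point of least norm would contradict the last inequality.

For the second statement, take a unit vector $v$ with $v^\top x=|x|$, and take $w$ nearly in the direction $K^{-1}\beta_\perp v$. Then $|\alpha_\perp^\top\phi(d,e)|>|x|$. The points of $\mathbb D$ from which the level cannot be exceeded form a compact invariant set. If it contained a nonzero point, some nonzero point would maximise $|x|$ on it, which is impossible. $\square$

**Lemma 3.** *Let $\gamma=\min(\nu,1)/2$. Suppose the derivatives of $f$ of order $j$ are $O(|x|^{-j})$ at infinity, for $j=1,2,3$. Then, uniformly for $d\in\mathbb D$ as $|x|\to\infty$,*

$$\mathbb Ef\big(\alpha_\perp^\top\phi(d,e_1)\big)-f(x)=\mathcal Lf(x)+O(|x|^{-2-\gamma}).$$

*Proof.* We first show that

$$\mathbb E|\psi(e_1-d)-\psi(-d)|=O(|d|^{-1-\gamma}).$$

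Note that $\mathbb E|e_1|^\gamma<\infty$, and consider three regions.

- On $\{|e_1|\le|d|/2\}$, the difference is at most $C|e_1|/|d|^2\le C|e_1|^\gamma|d|^{-1-\gamma}$.
- On $\{|e_1|>|d|/2,\ |e_1-d|>|d|/2\}$, both terms are $O(1/|d|)$. This set has probability $O(|d|^{-\gamma})$.
- On $\{|e_1-d|\le|d|/2\}$, the density is $O(|d|^{-N-\nu})$ and the Lebesgue integral of the difference is $O(|d|^{N-1}\ln|d|)$.

The increment $\Delta x=\alpha_\perp^\top K[\psi(e_1-d)-u_1]$ is bounded. Since $\psi(-d)=-\nu\beta_\perp x/(x^\top Qx)+O(|x|^{-2})$, we obtain

$$\mathbb E[\Delta x]=-\frac{Ax}{x^\top Qx}+O(|x|^{-1-\gamma}),\qquad \mathbb E[\Delta x\,\Delta x^\top]=S+O(|x|^{-1}).$$

Taylor's formula completes the proof. $\square$

### Proof of Theorem 3.1

*The two alternatives.* By Lemma 1, there are $\zeta_1<1$ and $L<\infty$ such that $\sup_t\zeta_1^{-t}Y_{1,t}\le L$ with probability at least $1/2$. Let $\mathfrak p(d)$ be the probability that $\zeta_1^{-t}d_t$ stays bounded when $d_1=d$.

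We have $d_{t+1}=(X_t+E_t)d_t$ with $\|E_t\|\le C|d_t|$. If $|d_1|\le\delta/(CL)$, induction gives $|d_t|\le L\zeta_1^t|d_1|$ on the event above. Hence $\mathfrak p\ge1/2$ near zero.

The map $\phi$ is continuous and the error density is positive. Lemma 2 therefore shows that $\mathfrak p$ is bounded away from zero near every point, and hence on compact sets.

By Lévy's zero–one law, $\mathfrak p(d_t)\to0$ almost surely on the event that $\zeta_1^{-t}d_t$ is unbounded. On that event $|d_t|\to\infty$, or equivalently $|x_t|\to\infty$.

*A Lyapunov function.* On the unit sphere, the integrand in (4) equals $|x|^2\mathcal L\ln|x|$. For $q\ge2$, the Fredholm alternative for elliptic operators on a compact connected manifold shows that every smooth function of $\pi$-mean zero is the image of a smooth function under $|x|^2\mathcal L$. So there is a smooth $\varphi$ on the sphere such that

$$\mathcal V(x)=\ln|x|+\varphi(x/|x|)\quad\text{satisfies}\quad\mathcal L\mathcal V=\Lambda/|x|^2 .$$

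For $q=1$ this holds with $\varphi=0$. Since $x^\top\nabla\mathcal V=1$, the quantity $|x|^2\nabla\mathcal V^\top S\nabla\mathcal V$ lies between two positive constants.

Take $f=\ln\mathcal V$ if $\Lambda\le0$, and $f=1/\mathcal V$ if $\Lambda>0$. In the two cases, respectively,

$$\mathcal Lf=\frac{\Lambda}{\mathcal V|x|^2}-\frac{\nabla\mathcal V^\top S\nabla\mathcal V}{2\mathcal V^2},\qquad \mathcal Lf=-\frac{\Lambda}{\mathcal V^2|x|^2}+\frac{\nabla\mathcal V^\top S\nabla\mathcal V}{\mathcal V^3}.$$

In both cases $\mathcal Lf\le-1/(C|x|^2\ln^2|x|)$ for large $|x|$. This dominates the error in Lemma 3. Hence, for some large $R_1$, the process $f(x_t)$ is a positive supermartingale when started outside $\{|x|\le R_1\}$ and stopped on entering that ball.

*Conclusion.* If $\Lambda\le0$, then $f\to\infty$ at infinity. A positive supermartingale has a finite limit. So, for every $s$, there is zero probability that $x_t$ avoids the ball after time $s$ and tends to infinity. This proves part 1.

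If $\Lambda>0$, then $f\to0$ at infinity. The increments of $x_t$ are bounded, so optional stopping bounds the probability of ever entering the ball by $Cf(x_1)$. Thus $\mathfrak p(d)\to0$ as $|x|\to\infty$ in $\mathbb D$. By Lemma 2, the chain reaches large $|x|$ with positive probability from every $d\ne0$. Hence $0<\mathfrak p(d)<1$, which proves part 2. $\square$

### Preliminaries for the likelihood

From now on, Assumption 1 and conditions 1–2 of Assumption 2 hold. Put $d_t(\theta)=m_t(\theta)-\mu_t$ and $d_t^0=d_t(\theta_0)$. By Theorem 3.1, $\sup_t\zeta_1^{-t}|d_t^0|<\infty$ almost surely.

By Donsker's theorem, $F_{\lfloor Ts\rfloor+1}\Rightarrow F(s)$. In particular, $\max_{t\le T}|F_t|=O_p(1)$.

We shall use the following averaging fact. If $w_t$ is stationary, ergodic and integrable, and $\varphi$ is continuous, then

$$T^{-1}\sum_{t=1}^T(w_t-\mathbb Ew_t)\varphi(F_t)\to0\quad\text{in probability}. \tag{10}$$

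To see this, split the sample into $k$ equal blocks and freeze $F_t$ on each block. Apply the ergodic theorem on each block, then let $k\to\infty$, using the continuity of $F$.

Every subset of $\Theta$ contains a $\Xi_T^{-7}$-dense subset with at most $\exp(C\ln^2T)$ points. We call this a *net*. Nets are used only in the proofs.

**Lemma 4.** *For large $T$, uniformly over $\theta\in\widehat\Theta_T$ and $\theta'\in\Theta$ with $|\theta-\theta'|\le\Xi_T^{-7}$,*

$$\max_{t\le T}|m_t(\theta')-m_t(\theta)|\le\Xi_T^{-3},\qquad \ell_T(\theta')-\ell_T(\theta)=o_p(1).$$

*Proof.* The difference $w_t=m_t(\theta')-m_t(\theta)$ satisfies $w_1=0$ and

$$w_{t+1}=X_t(\theta)w_t+O\big(|w_t|^2+\Xi_T^{-7}(1+|m_t(\theta)|+|w_t|)\big).$$

If $|w_s|\le\Xi_T^{-3}$ for all $s<t$, the definition of $\widehat\Theta_T$ gives $|w_t|\le CT\Xi_T^{-5}\le\Xi_T^{-3}$. This proves the first bound by induction.

The likelihoods then differ by at most $CT\Xi_T^{-3}+C\Xi_T^{-7}\sum_t\ln(2+\Xi_T+|y_t|)$, which is $o_p(1)$. $\square$

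**Lemma 5.** *There are random variables $C_T=O_p(1)$ such that, with probability tending to one, $\theta_0\in\widehat\Theta_T$ and*

$$\ell_T(\theta)-\ell_T(\theta_0)\le C\ln^2T-\min(T,|h(\theta)|^2)/C_T\qquad\text{for all }\theta\in\widehat\Theta_T .$$

*Proof. The true parameter is admissible.* There is an almost surely finite $t_0$ such that $\|X_t(\theta_0)-X_t\|\le\delta$ for $t\ge t_0$. So all products of Jacobians are bounded by $C^{t_0}\max_{1\le s\le t\le T+1}Y_{s,t}$. This is $O_p(T^{1/p})$, since Lemma 1 gives $\mathbb E\sum_{1\le s\le t\le T+1}Y_{s,t}^p\le CT$. Also $\max_t|m_t(\theta_0)|=O_p(\sqrt T)$.

*A likelihood bound.* For $\eta$ in a compact set and $d\in\mathbb R^N$,

$$1-\int\sqrt{f_\eta(v-d)f_{\eta_0}(v)}\,dv\ \ge\ C^{-1}\big(|\eta-\eta_0|^2+1\wedge|d|^2\big). \tag{11}$$

Near $(\eta_0,0)$, this follows from Fatou's lemma and the nonsingular Fisher information of the Student's *t* family. Elsewhere it follows from continuity, identifiability, and the uniform convergence of the integral to zero as $|d|\to\infty$.

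Put $\ell_T^*=\sum_tl(\eta_0,e_t)$ and

$$\Psi(\theta)=T|\eta-\eta_0|^2+\sum_{t=1}^T1\wedge|d_t(\theta)|^2 .$$

For fixed $\theta$, the error $d_t(\theta)$ is $\mathcal F_{t-1}$-measurable. Successive conditioning and (11) give

$$\mathbb E\exp\{(\ell_T(\theta)-\ell_T^*)/2+\Psi(\theta)/C\}\le1 .$$

Apply Markov's inequality and a union bound on a net of $\Theta$, and pass to $\widehat\Theta_T$ by Lemma 4. We also have $|\ell_T(\theta_0)-\ell_T^*|\le C\sum_t|d_t^0|=O_p(1)$. Hence, with probability tending to one,

$$\ell_T(\theta)-\ell_T(\theta_0)\le C\ln^2T-\Psi(\theta)/C\qquad\text{for all }\theta\in\widehat\Theta_T .$$

*Identification.* It remains to prove that $\min(T,|h|^2)\le C_T\Psi(\theta)$. Put $\Gamma=(g_\alpha,g_K,H)$ and $w_t=(z_t^\top,u_t^\top,F_t^\top)^\top$. By (1) and (5),

$$d_{t+1}(\theta)=\Phi d_t(\theta)+\Gamma w_t/\sqrt T+K[\psi_\eta(e_t-d_t(\theta))-u_t].$$

Consequently,

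$$|\Gamma w_t|^2/T\le C\big(|d_t(\theta)|^2+|d_{t+1}(\theta)|^2+|\eta-\eta_0|^2\big).$$

Sum this over those $t<T$ for which both errors are smaller than one. At most $2\Psi$ indices are omitted. If $\tau_T$ is the least eigenvalue of $T^{-1}\sum_{t<T}w_tw_t^\top$, then, in the Frobenius norm,

$$|\Gamma|^2\Big(\tau_T-\frac{2\Psi}{T}\max_t|w_t|^2\Big)\le C\Psi .$$

By (10), that matrix converges in law to $\operatorname{diag}(\operatorname{Var}\bar z_t,\ \sigma^2\Omega_0,\ \int FF^\top)$. The limit is almost surely positive definite, because $K_0$ is nonsingular. Hence $1/\tau_T=O_p(1)$, and also $\max_t|w_t|=O_p(1)$.

Now either $\Psi\ge T\tau_T/(4\max_t|w_t|^2)$, or $|\Gamma|^2\le2C\Psi/\tau_T$. Since $|h|^2=T|\eta-\eta_0|^2+|\Gamma|^2$, the claim follows. $\square$

### Proof of Theorem 4.1

For $k\ge r$, we have $\ell_T(\hat\theta_k)\ge\ell_T(\theta_0)$ with probability tending to one. Lemma 5 then gives $|h(\hat\theta_k)|^2=O_p(\ln^2T)$.

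For $k<r$, the compact set $\Theta_k$ excludes $\theta_0$, so $|h|^2\ge T/C$ on it. Lemma 5 and $\ell_T(\hat\theta_N)\ge\ell_T(\theta_0)$ give $LR_k\ge T/(CC_T)-C\ln^2T$. $\square$

### The local likelihood

Assume now also condition 3, so that $p>2$ in Lemma 1. Define linear maps of $h$ by $D_1=0$, $D_{t+1}=X_tD_t+R_t$, and

$$R_th=g_\alpha z_t+g_Ku_t+K_0\,\partial_\eta\psi_{\eta_0}(e_t)g_\eta+HF_t,\qquad \mathcal D_th=(g_\eta,-D_th).$$

Let $\nabla l_t$ and $\nabla^2l_t$ be the gradient and Hessian of $l$ at $(\eta_0,e_t)$. Put

$$\mathcal S_T=T^{-1/2}\sum_t\mathcal D_t^\top\nabla l_t,\qquad \mathcal J_T=-T^{-1}\sum_t\mathcal D_t^\top\nabla^2l_t\,\mathcal D_t .$$

**Lemma 6.** *We have $(\mathcal S_T,\mathcal J_T)\Rightarrow(\mathcal S,\mathcal J)$, where*

$$h^\top\mathcal S=g^\top\mathcal Z+\operatorname{tr}\Big(H^\top\!\int dU\,F^\top\Big),\qquad h^\top\mathcal Jh=g^\top\mathcal I_\vartheta g+\operatorname{tr}\Big(H^\top MH\int FF^\top\Big).$$

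*The matrix $\mathcal J$ is almost surely positive definite.*

*Proof. Stationary approximation.* By Lemma 1, the series defining $G_t$ and $\bar D_t$ converge in $L^p$. Fix $h$, and compare $D_th$ with $\bar D_tg+G_tHF_t$ term by term.

For $1\le s<t$, we have $|z_s-\bar z_s|\le C\zeta^s$ and $|F_t-F_s|\le C(t-s)/\sqrt T$. The difference is therefore at most

$$C\sum_{s=1}^{t-1}Y_{s+1,t}\Big(\zeta^s+\frac{t-s}{\sqrt T}\Big)+C(1+|F_t|)\sum_{s\le0}Y_{s+1,t}.$$

All moments of $F_t$ are bounded for $t\le T$. By Hölder's inequality, this expression has $L^2$ norm $O(\zeta^t+T^{-1/2})$.

The sum over $t$ of the squared $L^2$ errors is thus $O(1)$. The substitution changes $\mathcal S_T$ by $o_p(1)$, by orthogonality of martingale differences. It changes $\mathcal J_T$ by $o_p(1)$, by the Cauchy–Schwarz inequality.

*Covariances.* The three sequences

$$g_\eta^\top\partial_\eta l_t+s_t^\top\bar D_tg,\qquad G_t^\top s_t,\qquad \alpha_\perp^\top K_0u_t$$

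form a stationary, ergodic, square-integrable martingale difference. Its partial sums converge to a Brownian motion with the same covariance (Billingsley, 1999, Theorem 18.3).

Reverse the signs of all the errors. Then $X_t$, $G_t$ and $\partial_\eta l_t$ are unchanged, while $\bar D_t$, $s_t$ and $u_t$ change sign. So the first sequence is uncorrelated with the other two. The three variances are $g^\top\mathcal I_\vartheta g$, $M$ and $S$.

By (2), $\bar G=(I-\mathbb EX_t)^{-1}=(aK_0-\Pi_0)^{-1}$. Since $\Pi_0^\top\alpha_\perp=0$, the remaining covariance is

$$\mathbb E[G_t^\top s_tu_t^\top]K_0^\top\alpha_\perp=\bar G^\top aK_0^\top\alpha_\perp=\bar G^\top(aK_0-\Pi_0)^\top\alpha_\perp=\alpha_\perp .$$

This proves (6).

*Convergence.* Suppose adapted integrands and martingale integrators converge jointly in the Skorokhod topology, and the integrators are bounded in $L^2$. Then their stochastic integrals converge jointly with them (Kurtz and Protter, 1991, Theorem 2.2). Since $F_t$ is $\mathcal F_{t-1}$-measurable, this gives the limit of $\mathcal S_T$.

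The limit of $\mathcal J_T$ follows jointly from (10). Here we use $-\mathbb E\nabla^2l_t=\operatorname{diag}(\mathcal I_\eta,\mathcal I_\mu)$ and $\mathbb E[G_t^\top\mathcal I_\mu\bar D_t]=0$, the latter again by symmetry.

*Positivity.* If $Mv=0$, then $G_tv=0$ for all $t$, so $v=G_{t+1}v-X_tG_tv=0$.

If $g^\top\mathcal I_\vartheta g=0$, then $g_\eta=0$ and $\bar D_tg=0$ for all $t$. Hence $g_\alpha\bar z_t+g_Ku_t=0$. The vectors $\bar z_t$ and $u_t$ are independent with nonsingular covariances, so $g=0$. $\square$

**Lemma 7.** *Let $\mathcal N_T=\{\theta:|h(\theta)|\le\ln^2T\}$. Then $\mathcal N_T\subset\widehat\Theta_T$ with probability tending to one, and*

$$\sup_{\theta\in\mathcal N_T}\Big|\ell_T(\theta)-\ell_T(\theta_0)-h^\top\mathcal S_T+\tfrac12h^\top\mathcal J_Th\Big|=o_p(1).$$

*Proof.* All bounds are uniform in $t\le T$ and $\theta\in\mathcal N_T$. Put $\varepsilon_T=\ln^2T/\sqrt T$, and fix $0<\varsigma<1/2-1/p$.

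Let $Y_t=\sum_{s=1}^tY_{s,t}\ge1$. By Lemma 1, $Y_t$ is bounded in $L^p$. Hence $\max_tY_t=O_p(T^{1/p})$ and $\sum_tY_t^2=O_p(T)$.

*Step 1: nearby filters stay close.* Put $\Delta_t=m_t(\theta)-m_t(\theta_0)$. In (1), change first the parameter and then the state, and use (5). This gives $\Delta_{t+1}=\tilde X_t\Delta_t+k_t$, where $\tilde X_t$ is bounded and

$$\|\tilde X_t-X_t\|\le C(\varepsilon_T+|d_t^0|+|\Delta_t|),\qquad k_t=R_th/\sqrt T+O(\varepsilon_T|d_t^0|+\varepsilon_T^2). \tag{12}$$

In particular, $\max_t|k_t|=O_p(\varepsilon_T)$.

Choose an almost surely finite $t_0$ such that $C|d_t^0|\le\delta/3$ for $t\ge t_0$. For $t<t_0$ we have $|\Delta_t|=O_p(\varepsilon_T)$. For these $t$ we move $(\tilde X_t-X_t)\Delta_t$ into the forcing term, which remains $O_p(\varepsilon_T)$.

As long as $C|\Delta_s|\le\delta/3$ for all $s<t$, solving the recursion gives $|\Delta_t|\le O_p(\varepsilon_T)Y_t$. Since $\varepsilon_TT^{1/p}=o(T^{-\varsigma})$, this induction continues up to $T$ with probability tending to one. Thus

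$$|\Delta_t|\le O_p(\varepsilon_T)Y_t,\qquad \max_t|\Delta_t|\le T^{-\varsigma}. \tag{13}$$

It follows that $\|X_t(\theta)-X_t\|\le\delta$ for $t_0\le t\le T$. The first paragraph of the proof of Lemma 5 now gives $\mathcal N_T\subset\widehat\Theta_T$.

*Step 2: linearisation.* Put $\upsilon_t=\Delta_t-D_th/\sqrt T$. By (12) and (13),

$$|\upsilon_{t+1}-X_t\upsilon_t|\le O_p(\varepsilon_T)(T^{-\varsigma}+\zeta_1^t)Y_t .$$

Hence

$$|\upsilon_t|\le O_p(\varepsilon_T)\sum_{s<t}Y_{s+1,t}Y_s(T^{-\varsigma}+\zeta_1^s).$$

The factors $Y_{s+1,t}$ and $Y_s$ are independent. So $\sum_{s<t}Y_{s+1,t}Y_s$ is bounded in $L^2$, and $\sum_t\sum_{s<t}Y_{s+1,t}Y_s\zeta_1^s$ has finite mean. Therefore

$$\sum_t|\upsilon_t|^2=O_p(T^{-2\varsigma}\ln^4T). \tag{14}$$

*Step 3: expansion.* Put $w_t=(\eta-\eta_0,-\Delta_t)=\mathcal D_th/\sqrt T-(0,\upsilon_t)$. Taylor's formula gives

$$\ell_T(\theta)-\ell_T(\theta_0)=\sum_t\Big[\nabla l_t^\top w_t+\tfrac12w_t^\top\nabla^2l_t\,w_t+O\big(|w_t|^3+|d_t^0||w_t|\big)\Big].$$

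By (13), $\max_t|w_t|\le CT^{-\varsigma}$ and $\sum_t|w_t|^2=O_p(\ln^4T)$. The remainder is therefore $o_p(1)$. By (14) and the Cauchy–Schwarz inequality, $\upsilon_t$ can be dropped from the quadratic term.

In the linear term, $\upsilon_t$ contributes $\sum_ts_t^\top\upsilon_t$. For fixed $\theta$, the vector $\upsilon_t$ is $\mathcal F_{t-1}$-measurable. The score $s_t$ is bounded, centred and independent of $\mathcal F_{t-1}$. Hoeffding's lemma gives

$$\mathbb E\exp\Big\{\pm T^\varsigma\sum_ts_t^\top\upsilon_t-CT^{2\varsigma}\sum_t|\upsilon_t|^2\Big\}\le1 .$$

Take a union bound over a net of $\mathcal N_T$. With probability tending to one, at all points of the net,

$$\Big|\sum_ts_t^\top\upsilon_t\Big|\le CT^\varsigma\sum_t|\upsilon_t|^2+CT^{-\varsigma}\ln^2T=o_p(1).$$

This proves the expansion on the net. It extends to $\mathcal N_T$ by Lemma 4, since $\mathcal N_T\subset\widehat\Theta_T$ and since $\mathcal S_T,\mathcal J_T$ are $O_p(1)$. $\square$

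### Proof of Theorem 4.2

By Theorem 4.1, both estimators lie in the interior of $\mathcal N_T$ with probability tending to one. By Lemmas 6 and 7, $h(\hat\theta_N)=\mathcal J_T^{-1}\mathcal S_T+o_p(1)$. This converges to $\mathcal J^{-1}\mathcal S$, which is the first limit.

On $\mathcal N_T\cap\Theta_r$, we have $H=\alpha_\theta B$ with $|B|\le C\ln^2T$. Hence $H=\alpha B+O(\ln^4T/\sqrt T)$, and replacing $H$ by $\alpha B$ changes the quadratic in Lemma 7 by $o_p(1)$ uniformly. Conversely, any bounded set of pairs $(g,B)$ corresponds to points of $\mathcal N_T\cap\Theta_r$ for large $T$. Maximising the quadratic over $(g,B)$ gives the second limit.

By (6), the covariance of $\alpha^\top U$ and $W$ is $\alpha^\top\alpha_\perp=0$. These Brownian motions are therefore independent, which gives the conditional normal law. $\square$

### Proof of Theorem 4.3

Put $\mathcal K=\int dU\,F^\top(\int FF^\top)^{-1}\int F\,dU^\top$. Comparing the two maxima in the previous proof gives

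$$LR_r\Rightarrow\operatorname{tr}\big\{[M^{-1}-\alpha(\alpha^\top M\alpha)^{-1}\alpha^\top]\,\mathcal K\big\}.$$

The matrix in square brackets equals $M^{-1}\alpha_\perp\Sigma^{-1}\alpha_\perp^\top M^{-1}$. Indeed, the two matrices agree on the columns of $M\alpha$ and of $\alpha_\perp$, which together span $\mathbb R^N$. This proves (7).

The processes $V$ and $S^{-1/2}W$ are standard Brownian motions, with cross-covariance $\Sigma^{1/2}S^{-1/2}$. The functional (7) is invariant under orthogonal transformations of $V$ and nonsingular linear transformations of $W$. A singular value decomposition gives the stated representation, with $0<\rho_i\le1$.

Suppose that some $\rho_i=1$. Then, for some $v\ne0$, the variable $(G_tv)^\top s_t$ is almost surely a fixed linear function of $u_t$. Since $G_t$ is independent of $u_t$, the vector $G_tv$ equals a constant $x$.

It follows that $X_tx+v=x$, so $\psi'_{\eta_0}(e_t)x$ is constant. This constant is zero, because $\psi'_{\eta_0}$ vanishes at infinity. By (2) it also equals $ax$. Hence $x=0$ and $v=0$, a contradiction.

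Given $W$, the limit (7) is a positive linear combination of independent noncentral $\chi^2_{q+1}$ variables. Its law is therefore continuous.

Finally, the hypothesis $\Pi\beta_\perp=0$ contains $\theta_0$, so Lemma 5 also localises the maximiser under this hypothesis. On $\mathcal N_T\cap\Theta_r$ the hypothesis reads $B_1=0$. Given $W$, these are $rq$ linear restrictions in a Gaussian shift model, so the limit is $\chi^2_{rq}$. $\square$

### Proof of Theorem 4.4

With $m_1=\mu_1$, the difference $\ell_T(\theta_T)-\ell_T(\theta_0)$ is the exact log-likelihood ratio of the sample. The quantities $\mathcal S_T$ and $\mathcal J_T$ do not depend on $m_1$. By Lemmas 6 and 7, under $\theta_0$ the likelihood ratio converges, jointly with the estimators and $LR_r$, to

$$\exp\Big\{g_0^\top\mathcal Z-\tfrac12g_0^\top\mathcal I_\vartheta g_0\Big\}\exp\Big\{\int(H_0F)^\top dU-\tfrac12\int(H_0F)^\top MH_0F\,ds\Big\}.$$

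This variable is positive. It has mean one, because the stochastic exponential of an integrand growing at most linearly in the Brownian path is a martingale (Karatzas and Shreve, 1991, Corollary 3.5.16).

Le Cam's first and third lemmas (van der Vaart, 1998, Lemma 6.4 and Theorem 6.6) now apply. The laws are mutually contiguous, and the limits under $\theta_T$ are obtained by weighting the limits under $\theta_0$ with this density.

Under the weighted law, $\mathcal Z$ has mean $\mathcal I_\vartheta g_0$. Girsanov's theorem and (6) give the stated drifts of $U$ and $W$. $\square$

### Derivation of (2), (8) and (9)

Drop the subscript $0$. As in the proof of Lemma 1 of DLM, there are independent variables $\mathsf b\sim\mathrm{Beta}(N/2,\nu/2)$ and $v$, uniform on the unit sphere, such that

$$u_t=\sqrt{\nu\mathsf b(1-\mathsf b)}\,\Omega^{1/2}v,\qquad \psi'(e_t)=(1-\mathsf b)\,\Omega^{1/2}(I-2\mathsf b\,vv^\top)\Omega^{-1/2}.$$

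For symmetric $P$, we have $\mathbb E[vv^\top]=I/N$ and $\mathbb E[vv^\top Pvv^\top]=(2P+\operatorname{tr}(P)I)/(N(N+2))$. The beta moments then give (2) and

$$\mathbb E[\psi'(e_t)^\top P\psi'(e_t)]=b_1P+b_2\operatorname{tr}(P\Omega)\Omega^{-1}.$$

Writing $X_t=\bar X-K(\psi'(e_t)-aI)$ gives (8).

For (9), put $\mathcal X_j=X_{t-1}\cdots X_{t-j}$ and $\mathcal X_0=I$. Then $G_t=\sum_{j\ge0}\mathcal X_j$, and the solution of $P=\mathcal I_\mu+\mathbb E[X_t^\top PX_t]$ is $P=\sum_{j\ge0}\mathbb E[\mathcal X_j^\top\mathcal I_\mu\mathcal X_j]$. For $k\ge j$, independence gives

$$\mathbb E[\mathcal X_j^\top\mathcal I_\mu\mathcal X_k]=\mathbb E[\mathcal X_j^\top\mathcal I_\mu\mathcal X_j]\,\bar X^{k-j}.$$

Summing over $k\ge j$ gives $P\bar G$, and summing over $k\le j$ gives its transpose. The diagonal terms, which sum to $P$, have been counted twice. This proves (9). $\square$
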